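\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate,euscript}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RrR}{\EuScript{R}}
\newcommand{\mM}{\mathfrak{m}}
\newcommand{\TTT}{\mathbb{T}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\scalar}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Positive Hankel operators and operator ranges]
 {Positive Hankel operators and operator ranges:\\ a short proof of Niemiec's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Niemiec's description of the one-to-one positive
operators $A$ for which $AV$ is positive for some pure isometry $V$ with
a prescribed deficiency index. All indices and all Hilbert spaces, separable or
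not, are covered. Earlier proofs rearrange the spectrum of $A$ to reduce
the problem to index one. Here the defect space of $V$ is written down directly.
For every infinite index it is a space of functions supported on a semicircle,
and for a finite index it comes from a triangular change of generators.
\end{abstract}
\maketitle

\section{Introduction}

Megretskii, Peller and Treil \cite{mpt} determined the unitary equivalence
classes of self-adjoint Hankel operators. A bounded operator $\Gamma$ on
$\ell_2$ is called \textit{Hankel} when $\Gamma S=S^*\Gamma$, where $S$ is
the unilateral shift, and it satisfies the \textit{double positivity condition}
when, in addition, $\Gamma\geqslant0$ and $\Gamma S\geqslant0$. G\'erard and
Pushnitski \cite{g-p} proved that the non-zero part of such an operator has
simple spectrum. Niemiec \cite{nie} characterized the one-to-one operators in
this class up to unitary equivalence, as a special case of a theorem on shifts
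of arbitrary multiplicity. The purpose of this note is to give a simpler proof
of that theorem. We write $\RrR(T)$ for the range of $T$.

\begin{Thm}[{\cite[Theorem~1.1]{nie}}]\label{thm:main}
Let $A$ be a bounded, positive and one-to-one operator on a Hilbert space $H$,
and let $\mM>0$ be a cardinal. Then \textup{(i)} and \textup{(ii)} below are
equivalent.
\begin{enumerate}[\upshape(i)]
\item Some pure isometry $V$ on $H$ satisfies $AV\geqslant0$ and
 $\dim\RrR(V)^\perp=\mM$.
\item The operator $A$ is not invertible, $\dim H=\max(\mM,\aleph_0)$, and one
 of the following holds:
 \begin{itemize}
 \item[$(\alpha)$] $\mM$ is finite and the multiplicity function of $A$ is
  essentially bounded by $\mM$;
 \item[$(\beta)$] $\mM=\aleph_0$;
 \item[$(\gamma)$] $\mM>\aleph_0$ and $Y\cap\RrR(A)=\{0\}$ for some closed
  subspace $Y$ of dimension $\mM$.
 \end{itemize}
\end{enumerate}
Consequently, up to unitary equivalence, the one-to-one Hankel operators
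satisfying the double positivity condition are exactly the bounded, positive,
one-to-one, non-invertible operators with simple spectrum.
\end{Thm}

We know of two earlier proofs. Both split $A$ into $\mM$ non-invertible summands
with simple spectra, which requires cutting one summand into infinitely many
spectral pieces and redistributing them among the others. In \cite{nie} there
are separate arguments for finite, countably infinite and uncountable $\mM$
(Propositions~2.3, 2.5 and~2.6 there). Martin \cite{mar} works in separable
spaces, but allows $A$ to be merely self-adjoint. He treats the summands by
means of unbounded symmetric operators and quadratic forms.

No such splitting is needed below. As in \cite{nie}, condition (i) amounts to
the existence of a closed subspace $Z$ of dimension $\mM$ that meets $\RrR(A)$
trivially and generates $H$ under $A$. The main observation is that the second
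property is automatic when $Z^\perp$ meets $\RrR(A)$ trivially as well.
A classical device of Dixmier, which turns the vectors of $\RrR(A)$ into
analytic functions, then yields $Z$ for all infinite $\mM$ at once. The finite
case follows by adding suitable vectors to a given system of generators.

Section~2 translates (i) into a property of subspaces. Section~3 constructs
the subspaces and completes the proof. The remarks closing these sections record
the sources of the ideas. The proofs themselves rely on textbook facts only.

\subsection*{Notation and terminology}

Hilbert spaces are complex, $\dim$ is the cardinality of an orthonormal basis,
and $P_K$ is the orthogonal projection onto a closed subspace $K$. From now on
$A$ is a bounded, positive, one-to-one operator on $H$. Thus $\RrR(A)$ is dense,
and $A$ is invertible iff $\RrR(A)=H$. For a vector or a set of vectors $F$ we
denote by $[F]$ the smallest closed $A$-invariant subspace containing $F$;
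the subspace $[F]^\perp$ is $A$-invariant too. We call a closed subspace $Z$
\textit{admissible} if
\[
Z\cap\RrR(A)=\{0\}\qquad\text{and}\qquad[Z]=H.
\]

Besides the polar decomposition and the spectral theorem, we use three standard
facts.
\begin{enumerate}[(F1)]
\item An isometry $V$ on $H$ maps $\bigcap_{n\geqslant0}\RrR(V^n)$ onto itself,
 and is called \textit{pure} if this subspace is $\{0\}$. In that case
 $H=\bigoplus_{n\geqslant0}V^n(\RrR(V)^\perp)$ (Wold's decomposition).
\item For separable $H$ and finite $n$, the multiplicity function of $A$ is
 essentially bounded by $n$ iff $H=[f_1]\oplus\dots\oplus[f_n]$ for some
 vectors $f_j$, which may be zero. \textit{Simple spectrum} is the case $n=1$.
 On each $[f]$ the operator $A$ is unitarily equivalent to multiplication by
 the variable $t$ in $L^2(\mu)$, for a finite Borel measure $\mu$ on
 $[0,\|A\|]$. See \cite[Chapter~IX]{con}.
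\item A closed subspace of dimension $\mM$ contains a unit vector orthogonal to
 any given family of fewer than $\mM$ vectors of $H$. Indeed, the projections of
 these vectors onto the subspace cannot span a dense part of it.
\end{enumerate}

\section{Isometries and admissible subspaces}

\begin{Pro}\label{pro:iso}
A closed subspace $Z$ of $H$ is admissible iff $Z=\RrR(V)^\perp$ for some pure
isometry $V$ with $AV\geqslant0$.
\end{Pro}
\begin{proof}
Let $V$ be such an isometry and put $D=AV=V^*A$. If $Ax\in Z=\ker V^*$, then
$AVx=V^*Ax=0$, so $x=0$. Thus $Z\cap\RrR(A)=\{0\}$. The subspace $M=[Z]^\perp$
is $A$-invariant and lies in $\RrR(V)$, whence $D^2=AVV^*A=A^2$ on $M$. So
$p(D^2)=p(A^2)$ on $M$ for each polynomial $p$, and approximating the square
root gives $AV=A$ on $M$. Therefore $V$ fixes every vector of $M$, and purity
forces $M=\{0\}$.

Conversely, let $Z$ be admissible. The operator $T=P_{Z^\perp}A$ is one-to-one
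and its range is dense in $Z^\perp$. So in the polar decomposition $T=V|T|$
the factor $V$ is an isometry of $H$ onto $Z^\perp$. We have $V^*A=V^*T=|T|$,
and taking adjoints gives $AV=V^*A\geqslant0$.

It remains to show that $K=\bigcap_n\RrR(V^n)$ is zero. On $K$ consider
the unitary operator $U=V|_K$ and the compression $B=P_KA|_K$. Both $B$ and
$BU=P_KAV|_K$ are positive, and $(BU)^2=BU(BU)^*=B^2$. Hence $BU=B$. As
$\scalar{Bx}{x}=\scalar{Ax}{x}>0$ for non-zero $x\in K$, we get $U=I$. Now for
$x\in K$ and $n\geqslant0$,
\[
V^{*n}Ax=AV^nx=Ax.
\]
So the projection $V^nV^{*n}$ onto $\RrR(V^n)$ preserves the norm of $Ax$, which
shows that $Ax\in K$. Being $A$-invariant and orthogonal to $Z$, the subspace
$K$ is orthogonal to $[Z]=H$.
\end{proof}

\begin{Rem}
Proposition~\ref{pro:iso} is the part of \cite[Proposition~2.1 and
Theorem~2.2]{nie} that we need, and both square root arguments come from there.
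The first of them appeared earlier in \cite[Section~2]{g-p}. The proof above
dispenses with Douglas' lemma, the auxiliary unitary operator $H\oplus Z\to H$
and the block matrices of \cite{nie}. Related uses of the polar decomposition
occur in \cite{mar}, for restrictions of $A^{-1}$, and in
\cite[Section~3.1]{a-z}.
\end{Rem}

\section{Operator ranges}

We construct admissible subspaces, beginning with infinite dimensions.

\begin{Pro}\label{pro:inf}
If $\mM$ is infinite and condition \textup{(ii)} of Theorem~\textup{\ref{thm:main}}
holds, then $H$ has an admissible subspace of dimension $\mM$.
\end{Pro}
\begin{proof}
For $\epsi>0$ let $H_\epsi$ be the spectral subspace of $A$ corresponding to
$[0,\epsi]$, so that $H_\epsi^\perp\subset\RrR(A)$. Then
\[
\dim H_\epsi=\dim H=\mM.
\]
Indeed, if $H_\epsi$ were finite-dimensional, $A$ would map it onto itself and
so would be surjective. This settles case $(\beta)$. In case $(\gamma)$,
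the inequality $\dim H_\epsi<\mM$ would give, by (F3), a unit vector in
$Y\cap H_\epsi^\perp\subset Y\cap\RrR(A)$.

Take a set $J$ of cardinality $\mM$ and well-order $J\times\ZZZ$ so that each
element has fewer than $\mM$ predecessors. Using (F3), choose recursively
orthonormal vectors $u_{j,k}\in H_{2^{-|k|}}$ for $(j,k)\in J\times\ZZZ$.
The orthogonal complement of $\{u_{j,k}\colon k\neq0\}$ contains all
the $u_{j,0}$, so it has dimension $\mM$. Replace $(u_{j,0})_{j\in J}$ by
an orthonormal basis of this complement. Now $(u_{j,k})$ is an orthonormal basis
of $H$, and for every $h\in H$
\begin{equation}\label{eqn:decay}
|\scalar{Ah}{u_{j,k}}|=|\scalar{h}{Au_{j,k}}|\leqslant2^{-|k|}\|h\|
\qquad(j\in J,\ k\neq0).
\end{equation}

Identify $H$ with $\bigoplus_{j\in J}L^2(\TTT)$, where $\TTT$ is the unit circle
with normalized arc length, by sending $u_{j,k}$ to the function $\zeta^k$ in
the $j$th summand. By \eqref{eqn:decay}, each coordinate of a vector in
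$\RrR(A)$ extends holomorphically to the annulus $1/2<|\zeta|<2$. So it is zero
if it vanishes almost everywhere on an arc. Let $\TTT_+$ and $\TTT_-$ be
the upper and lower semicircles and put
\[
Z=\bigoplus_{j\in J}L^2(\TTT_+),\qquad\text{so that}\qquad
Z^\perp=\bigoplus_{j\in J}L^2(\TTT_-).
\]
Then $\dim Z=\mM$ and $Z\cap\RrR(A)=Z^\perp\cap\RrR(A)=\{0\}$. Finally, if
$x\perp[Z]$, then $Ax\in Z^\perp\cap\RrR(A)$, so $x=0$. Hence $[Z]=H$.
\end{proof}

\begin{Pro}\label{pro:fin}
If $\mM=n$ is finite and condition \textup{(ii)} of Theorem~\textup{\ref{thm:main}}
holds, then $H$ has an admissible subspace of dimension $n$.
\end{Pro}
\begin{proof}
Write $H=[f_1]\oplus\dots\oplus[f_n]$ as in (F2). The restriction of $A$ to one
of the summands, say $A_1=A|_{[f_1]}$, is not invertible. In particular
$\dim[f_1]=\aleph_0$. By Proposition~\ref{pro:inf}, applied to $A_1$ and
$\aleph_0$, there are $g_1,\dots,g_n\in[f_1]$ that are linearly independent
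modulo $\RrR(A_1)$.

We may assume that $[g_1]=[f_1]$. To see this, regard $A_1$ as multiplication by
$t$ in $L^2(\mu)$, where $\mu(\{0\})=0$ because $A_1$ is one-to-one. Write
$g_1=\omega|g_1|$ with $|\omega|=1$, and add to $g_1$ the function
$t\omega\in\RrR(A_1)$. The new $g_1$ is non-zero almost everywhere. If
$h\in L^2(\mu)$ is orthogonal to all $t^kg_1$, then $g_1\bar h\,d\mu=0$ by
Weierstrass' theorem, so $h=0$.

Now let $Z$ be spanned by
\[
z_1=g_1,\qquad z_j=g_j+f_j\quad(2\leqslant j\leqslant n).
\]
The subspace $[Z]$ contains $[g_1]=[f_1]$, hence all $g_j$, hence all $f_j$. So
$[Z]=H$. If $\sum_jc_jz_j\in\RrR(A)$, then projecting onto $[f_1]$ gives
$\sum_jc_jg_j\in\RrR(A_1)$, so all $c_j$ vanish. This proves both that
$\dim Z=n$ and that $Z\cap\RrR(A)=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{pro:inf}, \ref{pro:fin} and~\ref{pro:iso}, (ii) implies
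(i).

Assume (i). By Proposition~\ref{pro:iso} the subspace $Z=\RrR(V)^\perp$ is
admissible. It is non-zero, so $A$ is not invertible, and (F1) gives
$\dim H=\max(\mM,\aleph_0)$. For uncountable $\mM$, condition $(\gamma)$ holds
with $Y=Z$. For finite $\mM$, take a basis $z_1,\dots,z_\mM$ of $Z$ and let
$f_j$ be the projection of $z_j$ onto $[\{z_1,\dots,z_{j-1}\}]^\perp$. By
induction, $[\{z_1,\dots,z_j\}]=[f_1]\oplus\dots\oplus[f_j]$. For $j=\mM$ this
is $(\alpha)$. Thus (ii) holds.

The last assertion is the case $\mM=1$. Indeed, by (F1) the pure isometries $V$
with $\dim\RrR(V)^\perp=1$ are exactly the operators unitarily equivalent to
$S$, and the inequalities $\Gamma\geqslant0$, $\Gamma S\geqslant0$ already imply
$\Gamma S=S^*\Gamma$. Also, $\dim H=\aleph_0$ is automatic when $A$ is
one-to-one, non-invertible and has simple spectrum.
\end{proof}

\begin{Rem}
Closed subspaces $Z$ such that both $Z$ and $Z^\perp$ meet a given operator
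range trivially are well known. In separable spaces they go back to Van Daele
and Schm\"udgen; see \cite[Theorem~5.1]{sch} and the account in \cite{a-z}.
The use of analytic functions and two complementary arcs is borrowed from
Dixmier's proof \cite{dix} of von Neumann's theorem on disjoint operator ranges
(see \cite[Theorem~3.6]{f-w}), which ter Elst and Sauter \cite{e-s} extended to
non-separable spaces. Such subspaces are also obtained in
\cite[Theorem~3.3]{nie}, by a longer argument involving Baire's theorem, but
they play no role there in the proof of Theorem~\ref{thm:main}. Removing
the zeros of a function to get a cyclic vector outside $\RrR(A)$ follows
\cite[Lemma~2.4]{nie}. Our contribution is to use these subspaces, built
directly in every dimension, as defect spaces of pure isometries, and to pass to
finite indices by the triangular system in Proposition~\ref{pro:fin}.
\end{Rem}

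\end{document}
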